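\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\ex}{{\rm ex}}
\newcommand{\F}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[section]

\title{Colored unavoidable patterns by counting stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowen, Hansberg, Montejano and M\"uyesser proved that an $r$-edge-colored $K_n$ with more than $Cn^{2-1/(tr^{r-1})}$ edges of every color, where $C=C(r,t)$, contains a member of the family $\F_t^r$ of unavoidable patterns. We give a short proof that uses only the pigeonhole principle, one double count and H\"older's inequality. In particular, it needs no dependent random choice. With no extra work it gives the exponent $2-1/t$, which those authors conjectured and which was first obtained by Gir\~ao and Hancock.
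\end{abstract}

\section{Introduction}

Ramsey's theorem finds a highly structured subgraph in every large edge-colored complete graph, but that subgraph shows only one color. If every color is used often enough, one can ask for a structured subgraph that shows them all. The first result of this kind settled a conjecture of Bollob\'as.

\begin{theorem}[Cutler and Mont\'agh \cite{CM}]
Fix $\ep>0$ and $t\ge 2$. If $n$ is large and a $2$-edge-coloring of $K_n$ uses both colors at least $\ep\binom n2$ times, then there is a $K_{2t}$ in which the edges of one color form either a $K_t$ or two disjoint copies of $K_t$.
\end{theorem}

Fox and Sudakov \cite{FS} later showed that $n\ge \ep^{-O(t)}$ is enough. Bowen, Lamaison and M\"uyesser \cite{BLM} proved the corresponding statement for any fixed number of colors, with the following family as the target. We call a tuple $(V_1,\dots,V_k)$ of pairwise disjoint $t$-sets of vertices \emph{homogeneous} if, for all $i\le j$, the edges with one end in $V_i$ and the other in $V_j$ all have the same color.

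\begin{definition}[\cite{BLM}]\label{def:F}
The family $\F_t^r$ consists of the $r$-edge-colored complete graphs whose vertex set can be split into a homogeneous tuple of $t$-sets in such a way that all $r$ colors occur, but deleting any one part makes some color disappear.
\end{definition}

\subsection{Tur\'an-type bounds}

These patterns are already forced by a subquadratic number of edges of each color. The following parameter measures how many are needed.

\begin{definition}[\cite{BHMM}]
Let $\ex_r(K_n,\F_t^r)$ be the least $m$ such that every $r$-edge-coloring of $K_n$ that uses each color more than $m$ times contains a member of $\F_t^r$.
\end{definition}

For two colors, Caro, Hansberg and Montejano \cite{CHM} proved a bound $O(n^{2-\delta})$ with $\delta=\delta(t)>0$, and Gir\~ao and Narayanan \cite{GN} showed that one can take $\delta=1/t$. The case of general $r$ is the main theorem of Bowen, Hansberg, Montejano and M\"uyesser.

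\begin{theorem}[\cite{BHMM}]\label{thm:BHMM}
Let $r\ge2$ and $t\ge1$, and put $t'=tr^{r-1}$. Then $\ex_r(K_n,\F_t^r)\le Cn^{2-1/t'}$ for some $C=C(r,t)$ and all sufficiently large $n$.
\end{theorem}

Their proof rests on dependent random choice \cite{DRC} and on a multipartite Ramsey lemma from \cite{BLM}. They conjectured that $t'$ can be replaced by $t$, and Gir\~ao and Hancock \cite{GH} proved this. Our contribution is an elementary proof of this stronger statement, in the following explicit form. It implies Theorem~\ref{thm:BHMM} because $t\le t'$.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $t\ge1$, and put
\[
N=(r+1)^{rt(1+r^r)},\qquad C=rtN^{r+1}.
\]
For every $n$, an $r$-edge-coloring of $K_n$ that contains no member of $\F_t^r$ has a color with at most $Cn^{2-1/t}$ edges. In particular, $\ex_r(K_n,\F_t^r)\le Cn^{2-1/t}$.
\end{theorem}

We follow K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, who bound the number of $t$-edge stars in a $K_{t,t}$-free graph by observing that, given the leaves, there are boundedly many choices for the center. We count $r$ stars at a time, one of each color. For a constant proportion of such $r$-tuples, the leaves allow only boundedly many choices for \emph{one} of the $r$ centers, and this turns out to be enough.

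\subsection{Organization of the paper}

Section~\ref{sec:proof} contains the whole proof, followed by a comparison with earlier arguments. Section~\ref{sec:discussion} comments on the exponent and the constant.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a coloring of the edges of $K_n$ with colors from $[r]=\{1,\dots,r\}$. A vertex $v$ \emph{respects} a tuple $X=(X_1,\dots,X_r)$ if $v$ lies in none of the $X_j$ and, for each $j$, all edges from $v$ to $X_j$ have the same color. We need one lemma, which is the textbook proof of Ramsey's theorem (see \cite{GRS}) run on $r$ sets at once.

\begin{lemma}\label{lem:focus}
Let $A_1,\dots,A_r$ and $W$ be sets of vertices, not necessarily disjoint, with $|A_i|\ge N$ for all $i$ and $|W|\le rt$. Then there are $t$-sets $X_i\subseteq A_i$ such that $(X_1,\dots,X_r)$ is homogeneous and is respected by every vertex of $W$.
\end{lemma}

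\begin{proof}
To \emph{focus} on a vertex $v$ is to replace each $A_j$ by a largest subset of $A_j\setminus\{v\}$ that is joined to $v$ in a single color, which we denote by $c_j(v)$. A set of size $a\ge r+1$ keeps at least $(a-1)/r\ge a/(r+1)$ elements. We can therefore focus $rt+r\cdot tr^r$ times without emptying any $A_j$.

First focus on each vertex of $W$. Then, for $i=1,\dots,r$ in turn, repeat the following $tr^r$ times: pick a vertex of the current $A_i$ and focus on it. The picked vertices are distinct and lie outside $W$. Among those picked in round $i$, some $t$ have the same vector $(c_1(v),\dots,c_r(v))$. Let them form $X_i$.

If we focused on $v$ before picking $u\in X_j$, then $vu$ has color $c_j(v)$. Hence every vertex of $W$ respects $(X_1,\dots,X_r)$. Likewise, for $i\le j$, the color of every edge with one end in $X_i$ and the other in $X_j$ is the $j$th entry of the vector common to $X_i$.
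\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the coloring contains no member of $\F_t^r$. For a homogeneous tuple $X=(X_1,\dots,X_r)$, let $\Gamma_i(X)$ be the set of vertices that respect $X$ and are joined to $X_i$ in color $i$.

\begin{claim}\label{cl:few}
For every homogeneous $X=(X_1,\dots,X_r)$ there is an $i$ with $|\Gamma_i(X)|<N$.
\end{claim}

Otherwise, apply Lemma~\ref{lem:focus} with $A_i=\Gamma_i(X)$ and $W=X_1\cup\dots\cup X_r$, and call the resulting homogeneous tuple $Y=(Y_1,\dots,Y_r)$. For $x,x'\in X_i$ and $y,y'\in Y_j$, the edges $xy$, $xy'$ and $x'y'$ have the same color, since $x$ respects $Y$ and $y'$ respects $X$. So $(X_1,\dots,X_r,Y_1,\dots,Y_r)$ is homogeneous. Each color $i$ occurs in it, between $X_i$ and $Y_i$. Deleting parts one at a time for as long as all colors survive leaves a member of $\F_t^r$, a contradiction.\hfill$\diamond$

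\medskip

An \emph{$i$-star} is a pair $(y,L)$, where the \emph{center} $y$ is a vertex with at least $N$ neighbors in color $i$, and $L$ is a set of $t$ of these neighbors. Let $s_i$ be the number of $i$-stars, and label the colors so that $s_1$ is smallest. Consider the $s_1\cdots s_r$ sequences
\[
(y_1,X_1),\ \dots,\ (y_r,X_r)
\]
in which $(y_i,X_i)$ is an $i$-star for each $i$. The stars in a sequence may overlap. Call a sequence \emph{good} if $X=(X_1,\dots,X_r)$ is homogeneous and all of $y_1,\dots,y_r$ respect it.

\begin{claim}\label{cl:many}
At least $N^{-rt}s_1\cdots s_r$ of the sequences are good.
\end{claim}

Fix the centers $y_1,\dots,y_r$. Independently for each $i$, choose a uniformly random set $A_i$ of $N$ neighbors of $y_i$ in color $i$, and then a uniformly random $t$-set $X_i\subseteq A_i$. By symmetry, this gives a uniformly random sequence with the given centers. Whatever the sets $A_i$ are, Lemma~\ref{lem:focus} with $W=\{y_1,\dots,y_r\}$ shows that at least one of the $\binom Nt^r\le N^{rt}$ equally likely choices of $X$ gives a good sequence. So the proportion of good sequences is at least $N^{-rt}$ for every choice of centers.\hfill$\diamond$

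\medskip

We now count good sequences from above. In a good sequence, $y_i\in\Gamma_i(X)$ for every $i$, and by Claim~\ref{cl:few} some $i$ has $|\Gamma_i(X)|<N$. We can specify the sequence by giving this $i$ ($r$ choices), the other $r-1$ stars (at most $s_2\cdots s_r$ choices), the set $X_i$ (at most $n^t$ choices) and finally $y_i$ (fewer than $N$ choices, as $X$ is now known). Together with Claim~\ref{cl:many}, this gives
\[
N^{-rt}s_1s_2\cdots s_r\le rNn^t\,s_2\cdots s_r .
\]
Either $s_1=0$ or we may cancel $s_2\cdots s_r$. In both cases, $s_1\le rN^{rt+1}n^t$.

It remains to pass from stars to edges. Let $d(y)$ be the degree of $y$ in color $1$, and let $U=\{y: d(y)\ge N\}$. Since $N\ge t$, we have $s_1=\sum_{y\in U}\binom{d(y)}{t}\ge\sum_{y\in U}(d(y)/t)^t$. By H\"older's inequality,
\[
\sum_y d(y)\le Nn+n^{1-1/t}\Big(\sum_{y\in U}d(y)^t\Big)^{1/t}
\le Nn+t\,n^{1-1/t}s_1^{1/t}\le 2rtN^{r+1}n^{2-1/t}.
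\]
Thus color $1$ has at most $Cn^{2-1/t}$ edges.
\end{proof}

\subsection{Comparison with earlier proofs}

The configuration in Claim~\ref{cl:few}, with $2r$ parts and color $i$ between $X_i$ and $Y_i$, is the one used in \cite{BLM} and \cite{BHMM}. In \cite{BHMM} it is built by applying dependent random choice to each color, and then refining the resulting sets. The refinement takes two applications of \cite[Corollary 2.6]{BLM}, two further pigeonhole arguments and two steps that make sets disjoint. That corollary is itself derived from Ramsey's theorem and an iterated bipartite form of dependent random choice. Here all of this is replaced by Lemma~\ref{lem:focus} and one double count, with the single auxiliary constant $N$.

The order of the choices explains why the factor $r^{r-1}$ disappears. In \cite{BHMM} the sets $X_i$ are fixed first and their common neighbors are found afterwards. Each $X_i$ must then be cut down by a factor of $r^{r-1}$ so that the neighbors of the other sets respect it. We fix the centers first, while their neighborhoods are still large. Requiring that they respect $X$ then costs a constant factor in the \emph{number} of choices of $X$, and nothing in the \emph{size} of its parts.

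To our recollection, the proof of Gir\~ao and Hancock \cite{GH} also starts from dependent random choice and continues with repeated Ramsey-type refinements. We have not checked this description against the text of their proof, so the step-by-step comparison above is with \cite{BHMM} only.

The individual tools we use are classical. Apart from the value of $N$, the case of Lemma~\ref{lem:focus} with disjoint sets and $W=\emptyset$ follows from \cite[Corollary 2.6]{BLM}. Claim~\ref{cl:many} is the usual supersaturation averaging \cite{ES}, and the last paragraph of the proof is the calculation of \cite{KST}. The idea that monochromatic $t$-sets are so plentiful that one of them has a large common neighborhood appears in \cite[Section 2.1]{BHMM}, as part of a proposed approach through sparse regularity. What we add is the simultaneous count over all colors, in which the stars of $r-1$ colors cancel.

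\section{Discussion}\label{sec:discussion}

For $t\ge3$, a better exponent in Theorem~\ref{thm:main} would improve the K\H{o}v\'ari--S\'os--Tur\'an bound on $\ex(n,K_{t,t})$. This follows from the construction of Gir\~ao and Narayanan \cite[Proposition 3.1]{GN}, which works for any $r$. Give color $1$ to a bipartite $K_{t,t}$-free graph with at least $\ex(n,K_{t,t})/2$ edges, and share the remaining edges as evenly as possible among the other colors. Every member of $\F_t^r$ has a $K_t$ or a $K_{t,t}$ in color $1$, and this coloring has neither. Hence $\ex_r(K_n,\F_t^r)\ge\ex(n,K_{t,t})/2$ for large $n$.

We have not tried to optimize $C$, which for fixed $r$ is exponential in $t$. This is immaterial for Theorem~\ref{thm:BHMM}, where $t$ is fixed. When every color has constant density $\ep$ and $t$ grows, however, our argument does not recover the bound $n\ge\ep^{-O(t)}$ that \cite{FS} and \cite{BLM} obtain by dependent random choice.

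\begin{thebibliography}{99}

\bibitem{BHMM} M.~Bowen, A.~Hansberg, A.~Montejano and A.~M\"uyesser, Colored unavoidable patterns and balanceable graphs, \emph{Electron. J. Combin.}, doi:10.37236/10571. Section numbers refer to arXiv:1912.06302.

\bibitem{BLM} M.~Bowen, A.~Lamaison and A.~M\"uyesser, Finding unavoidable colorful patterns in multicolored graphs, \emph{Electron. J. Combin.} 27(4) (2020), P4.4.

\bibitem{CHM} Y.~Caro, A.~Hansberg and A.~Montejano, Unavoidable chromatic patterns in $2$-colorings of the complete graph, \emph{J. Graph Theory} 97 (2021), 123--147.

\bibitem{CM} J.~Cutler and B.~Mont\'agh, Unavoidable subgraphs of colored graphs, \emph{Discrete Math.} 308 (2008), 4396--4413.

\bibitem{ES} P.~Erd\H{o}s and M.~Simonovits, Supersaturated graphs and hypergraphs, \emph{Combinatorica} 3 (1983), 181--192.

\bibitem{FS} J.~Fox and B.~Sudakov, Unavoidable patterns, \emph{J. Combin. Theory Ser. A} 115 (2008), 1561--1569.

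\bibitem{DRC} J.~Fox and B.~Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{GH} A.~Gir\~ao and R.~Hancock, Two Ramsey problems in blowups of graphs, arXiv:2205.12826.

\bibitem{GN} A.~Gir\~ao and B.~Narayanan, Tur\'an theorems for unavoidable patterns, arXiv:1907.00964.

\bibitem{GRS} R.~L.~Graham, B.~L.~Rothschild and J.~H.~Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley, 1990.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\end{thebibliography}

\end{document}
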